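\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}

\title[Bounded Sobolev norms under resonant perturbations]{A Short Proof of Bounded Sobolev Norms for Linear Schr\"odinger Equations Under Resonant Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and statement of the theorems}

The subject of this note is the equation
\[
i\partial_t u=-\Delta u+V(x,t)u,\qquad x\in\T=\R/2\pi\Z,\quad t\in\R, \tag{1.1}
\]
with $V$ real, smooth and periodic in $t$ with frequency $\omega$. The eigenvalues $j^2$ of $-\Delta$ are integers, so every rational $\omega$ is \emph{resonant}.

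The flow $S(t,\tau)$ of (1.1) is unitary on $L^2$. On $H^s$, $s\ge0$, the free flow is an isometry and multiplication by $V$ is bounded. By Duhamel's formula and Gronwall's inequality, $S(t,\tau)$ is therefore strongly continuous on $H^s$, and
\[
\|S(t,\tau)\|_{H^s\to H^s}\le e^{C_s|t-\tau|}. \tag{1.2}
\]
The question is whether the right side can be replaced by a constant.

Without periodicity in time, Bourgain \cite{B2} bounded the growth by $|t|^\epsilon$; see also \cite{D,BGMR}. He obtained logarithmic bounds for quasi-periodic potentials \cite{B1}, and Wang \cite{W2} obtained them for analytic ones. A recent extension is \cite{WX}. Uniform bounds are usually derived from KAM theory, for small potentials and non-resonant frequencies \cite{DSSV,EK}.

In \cite{W1}, Wang proved a uniform bound in a resonant case, that of a small multiple of $\cos x\cos t$. It is deduced there from exponential localization of the Floquet eigenfunctions. We give short and independent proofs of both the localization and the uniform bound.

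\medskip
\noindent\emph{The Floquet Hamiltonian}

\smallskip
Equation (1.1) reads $Hu=0$, where
\[
H=-i\partial_t-\Delta+V. \tag{1.3}
\]
For $V=4\delta\cos x\cos t$, the matrix of $H$ in the basis $e^{i(jx+nt)}$ is the operator studied in \cite{W1}:
\[
H=D+\delta\tilde\Delta\quad\text{on }\ell^2(\Z^2). \tag{1.4}
\]
Here $D$ is multiplication by $D(j,n)=n+j^2$, and $\tilde\Delta\phi(j,n)$ is the sum of $\phi$ over the four points $(j\pm1,n\pm1)$. We call these points the \emph{neighbors} of $(j,n)$. On $\Z^2$, $|\cdot|$ is the $\ell^1$ norm and $|\cdot|_\infty$ the sup norm. We write $[E]$ for the largest integer not exceeding $E$.

\begin{theorem}
There is $\delta_0>0$ with the following property. Let $0<|\delta|\le\delta_0$, and let $\phi$ be an $\ell^2$-normalized eigenfunction of \textup{(1.4)} with eigenvalue $E$. Then either
\[
|\phi(y)|\le e^{2}\,e^{-|y-(0,[E])|}\qquad\text{for all }y\in\Z^2, \tag{1.5}
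\]
or there are points $y_\pm=(\pm j,n)$, with $|n-E|\ge4$ and $|n+j^2-E|\le\delta^2$, such that
\[
|\phi(y)|\le e^{-|y-y_+|}+e^{-|y-y_-|}\qquad\text{for all }y\in\Z^2. \tag{1.6}
\]
\end{theorem}

This contains Theorem 1 of \cite{W1}, with the constants $K=c=1$ and $C=e^2$, independent of $\delta$.

\begin{theorem}
Let $V$ be real, smooth and periodic in $t$ with rational frequency, and let $s>0$. There is $C_s$, depending only on $V$ and $s$, such that every solution of \textup{(1.1)} with $u(0)\in H^s(\T)$ stays in $H^s(\T)$ and satisfies
\[
\|u(t)\|_{H^s}\le C_s\|u(0)\|_{H^s}\qquad\text{for all }t\in\R. \tag{1.7}
\]
\end{theorem}

Theorem 2 of \cite{W1} is the case of the potential in (1.4). Our statement needs no smallness and no spectral hypothesis.

Both theorems are proved in sect.~5. Theorem 2 uses only sect.~2. There we show that if $U$ is the flow over a suitable period, then $I-U$ is elliptic of order $-2$. Its inverse, corrected on a finite dimensional space, is an elliptic operator of order $2$ that commutes with $U$. This gives conserved norms equivalent to the $H^{2m}$ norms.

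Theorem 1 uses only sects.~3 and 4. There we show that at every site, with at most three exceptions, $|\phi|$ is bounded by $O(\delta)$ times its maximum over a box of fixed size. Iterating this inequality gives exponential decay.

These two arguments replace the Feshbach reduction, Newton scheme, finite volume spectral analysis, resolvent iteration and dyadic decomposition of \cite{W1}. The conditional Theorem 0 of that paper, an intermediate step there, is bypassed. Apart from (1.2), we use only the Fredholm alternative, Rellich's compactness theorem and interpolation between Sobolev spaces.

Several ingredients come from earlier work. The underlying mechanism is Wang's: the resonant sites are far apart, and their degeneracy is lifted at order $\delta^2/j^2$. Comparing $U$ with the free flow modulo compact operators goes back to Enss and Veseli\'c \cite{EV}; for (1.1) see also Treschev \cite{T}. Lemma 2.1 is the beginning of the classical WKB expansion of formal Bloch solutions, familiar from the theory of the KP equation, cf.\ \cite{K}. Lemma 3.1 is a truncated Rayleigh--Schr\"odinger series. Iterating a local inequality is a standard device in Anderson localization, cf.\ \cite{DK}. We have not found in the literature the use of $I-U$ as an elliptic conserved operator, or Theorem 2 in this generality.

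\section{Ellipticity of the monodromy}

Write $\langle f\rangle=\frac1{2\pi}\int_\T f\,dx$. In this section $V$ is as in Theorem 2, and we also assume that $\langle V\rangle=0$ for all $t$ and that $V\not\equiv0$. Since $\omega$ is rational, $V$ has a period $T\in2\pi\mathbb N$, and then $e^{iT\Delta}=I$. Put
\[
U=S(T,0),\qquad \gamma=\int_0^T\langle V^2\rangle\,dt>0. \tag{2.1}
\]
We regard $H$ as the differential expression (1.3), acting on functions that need not be periodic in $t$.

\begin{lemma}
There are smooth functions $w_1,w_2,w_3$ on $\T\times\R$ such that, with $w_0=1$,
\[
i\partial_xw_{m+1}=Hw_m\qquad(m=0,1,2), \tag{2.2}
\]
\[
w_1(\cdot,T)=w_1(\cdot,0),\qquad w_2(\cdot,T)=w_2(\cdot,0)-i\gamma. \tag{2.3}
\]
\end{lemma}

\begin{proof}
The equation $i\partial_xw=f$ is solvable on $\T$ exactly when $\langle f\rangle=0$. Note also that $\langle Hw\rangle=-i\partial_t\langle w\rangle+\langle Vw\rangle$ for every smooth $w$.

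Let $w_1$ be the solution of $i\partial_xw_1=V$ with $\langle w_1\rangle=0$. The functions $Vw_1$ and $Vw_1^2$ are $x$-derivatives, so they have mean zero. In particular $\langle Hw_1\rangle=0$. Let $h$ be the solution of $i\partial_xh=Hw_1$ with $\langle h\rangle=0$. Both $w_1$ and $h$ are $T$-periodic in $t$. Set
\[
q(t)=\langle Vh\rangle,\qquad w_2=h-i\int_0^tq(\tau)\,d\tau .
\]
Then $\langle Hw_2\rangle=-q+q=0$, so $w_3$ exists. Integrating by parts in $x$,
\[
q=\langle h\,i\partial_xw_1\rangle=-\langle w_1Hw_1\rangle
=\tfrac i2\partial_t\langle w_1^2\rangle-\langle(\partial_xw_1)^2\rangle
=\tfrac i2\partial_t\langle w_1^2\rangle+\langle V^2\rangle .
\]
Hence $\int_0^Tq\,dt=\gamma$, which gives (2.3).
\end{proof}

Let $\cS_m$ be the class of operators that are bounded from $H^s$ to $H^{s+m}$ for every $s\ge0$. Define the Fourier multiplier $M$ by $Me^{ikx}=(2k)^{-1}e^{ikx}$ for $k\neq0$, and $M1=1$. It is an isomorphism from $H^s$ onto $H^{s+1}$.

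\begin{lemma}
$I-U=i\gamma M^2$ modulo $\cS_3$.
\end{lemma}

\begin{proof}
Let $W(t)=\sum_{m=0}^3w_m(\cdot,t)M^m$. For $k\ne0$ consider
\[
v(t)=W(t)e^{it\Delta}e^{ikx}=e^{i(kx-k^2t)}\sum_{m=0}^3(2k)^{-m}w_m .
\]
We have $H(e^{i(kx-k^2t)}w)=e^{i(kx-k^2t)}(Hw-2ik\partial_xw)$ for any smooth $w$. By (2.2) the sum for $Hv$ telescopes, leaving
\[
Hv=e^{i(kx-k^2t)}(2k)^{-3}Hw_3 .
\]
Duhamel's formula gives $v(T)-Uv(0)=i\int_0^TS(T,t)Hv(t)\,dt$. Since $e^{iT\Delta}=I$, this shows that on functions of mean zero
\[
W(T)-UW(0)=i\int_0^TS(T,t)\,(Hw_3)(\cdot,t)\,M^3e^{it\Delta}\,dt. \tag{2.4}
\]
By (1.2), the right side is in $\cS_3$, and the left side maps constants to smooth functions. Thus $W(T)-UW(0)\in\cS_3$.

By (2.3), $W(0)-W(T)=i\gamma M^2$ modulo $\cS_3$. Adding, we get $(I-U)W(0)=i\gamma M^2$ modulo $\cS_3$, that is,
\[
I-U=i\gamma M^2+(I-U)(I-W(0))\quad\text{modulo }\cS_3. \tag{2.5}
\]
Here $I-W(0)\in\cS_1$. Starting from $I-U\in\cS_0$, (2.5) gives $I-U\in\cS_1$, and then $I-U\in\cS_2$. So the last term of (2.5) is in $\cS_3$.
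\end{proof}

Let $\Pi$ be the orthogonal projection of $L^2$ onto $\ker(I-U)$.

\begin{lemma}
The operator $B=I-U+\Pi$ commutes with $U$, and it is an isomorphism from $H^s$ onto $H^{s+2}$ for every $s\ge0$.
\end{lemma}

\begin{proof}
Since $U$ is unitary, $U\Pi=\Pi U=\Pi$. Thus $B$ commutes with $U$, and $\Pi B=\Pi$. If $Bf=0$, then $\Pi f=0$, hence $(I-U)f=0$, hence $f=\Pi f=0$. So $B$ is injective.

By Lemma 2.2, $M^{-2}(I-U)=i\gamma I+R$ with $R\in\cS_1$. Operators in $\cS_1$ are compact on each $H^s$. Every $f\in\ker(I-U)$ satisfies $i\gamma f=-Rf$, so this kernel is finite dimensional and consists of smooth functions. Therefore $M^{-2}\Pi\in\cS_1$, and $M^{-2}B$ is the sum of $i\gamma I$ and a compact operator on $H^s$. Being injective, it is invertible on $H^s$ by the Fredholm alternative.
\end{proof}

\section{Approximate eigenfunctions on the resonant parabola}

In sects.~3 and 4, $H$ is the lattice operator (1.4) with $0<|\delta|\le1$. The notation $O(X)$ means bounded in modulus by $C|X|$ with an absolute constant $C$, pointwise in the case of functions.

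The zeros of $D$ form the parabola $\mathcal P$ of points $p_k=(k,-k^2)$, $k\in\Z$. Let $e_k$ be the unit vector at $p_k$, and put
\[
\lambda_k=\frac{\delta^2}{k^2-1}\qquad(|k|\ge2). \tag{3.1}
\]

\begin{lemma}
For $|k|\ge2$ there is a real function $\psi_k$, supported in $\{y:|y-p_k|_\infty\le3\}$, such that
\[
\psi_k=e_k+O(\delta/k),\qquad (H-\lambda_k)\psi_k=O(\delta^3/k^3). \tag{3.2}
\]
\end{lemma}

\begin{proof}
Let $P$ be multiplication by the indicator of $\mathcal P$. Let $G$ be multiplication by $1/D$ off $\mathcal P$ and by $0$ on $\mathcal P$, so that $|G|\le1$. Set
\[
A=-G\tilde\Delta,\qquad \psi_k=\sum_{m=0}^3\delta^mA^me_k .
\]
Since $De_k=0$ and $DA=(P-I)\tilde\Delta$,
\[
H\psi_k=\sum_{m=0}^2\delta^{m+1}P\tilde\Delta A^me_k+\delta^4\tilde\Delta A^3e_k. \tag{3.3}
\]

We first estimate $A^me_k$. From $D(p_k+(a,b))=2ka+a^2+b$ we see that $G=O(1/k)$ within sup-distance $3$ of $p_k$, except in the column $j=k$. The values of $Ae_k$ at the two upper neighbors of $p_k$, and at the two lower ones, add up respectively to
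\[
-\frac1{2+2k}-\frac1{2-2k}=\frac1{k^2-1}\qquad\text{and}\qquad-\frac1{2k}+\frac1{2k}=0. \tag{3.4}
\]
So $\tilde\Delta Ae_k$ equals $1/(k^2-1)$ at $p_k$, and it is $O(k^{-2})$ in the whole column $j=k$. The functions $Ae_k$ and $A^3e_k$ vanish in that column by parity. It follows that
\[
A^me_k=O(k^{-m})\qquad(m=1,2,3). \tag{3.5}
\]
This proves the first part of (3.2).

The other points of $\mathcal P$ are at sup-distance at least $2|k|-1\ge3$ from $p_k$. Hence $P\tilde\Delta e_k=0$ and $\delta^2P\tilde\Delta Ae_k=\lambda_ke_k$. The function $\tilde\Delta A^2e_k$ vanishes at $p_k$ by parity and is supported within sup-distance $3$ of it. So $P\tilde\Delta A^2e_k$ is zero for $|k|\ge3$, and it is $O(1)$ for $|k|=2$.

Now (3.3) and (3.5) give $H\psi_k=\lambda_ke_k+O(\delta^3/k^3)$. Since $\lambda_k(\psi_k-e_k)=O(\delta^3/k^3)$, the lemma follows.
\end{proof}

\begin{remark}
In \cite[Lemma 4.1]{W1} the shift (3.1) is printed with the opposite sign. The positive sign given by (3.4) agrees with Lemma 2.2, where $T=2\pi$ and $\gamma=8\pi\delta^2$ for this potential.
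\end{remark}

\section{A local inequality for eigenfunctions}

For $k\ge2$, let $I_k$ be the open interval with center $\lambda_k$ and radius $\delta^2/(2k^3)$. These intervals lie in $(0,\delta^2)$. They are pairwise disjoint, because
\[
\lambda_k-\lambda_{k+1}=\frac{(2k+1)\,\delta^2}{(k^2-1)k(k+2)}>\frac{\delta^2}{k^3}. \tag{4.1}
\]

\begin{lemma}
There is an absolute constant $C_0\ge1$ with the following property. Let $H\phi=E\phi$ with $|E|\le1/2$, and put $\phi^*(y)=\max_{|z-y|_\infty\le5}|\phi(z)|$. Then
\[
|\phi(y)|\le C_0|\delta|\,\phi^*(y) \tag{4.2}
\]
in each of these cases:
\begin{itemize}
\item[(a)] $y\notin\mathcal P$;
\item[(b)] $y=p_k$ with $|k|\ge2$, and $E\notin I_{|k|}$;
\item[(c)] $y\in\{p_0,p_1,p_{-1}\}$, and $0<E<\delta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Off $\mathcal P$ we have $|D(y)-E|\ge1/2$, so the eigenvalue equation gives
\[
|\phi(y)|\le8|\delta|\max_{|z-y|_\infty\le1}|\phi(z)|. \tag{4.3}
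\]

(b) The matrix $H$ is real and symmetric, and $(H-\lambda_k)\psi_k$ is supported within sup-distance $4$ of $p_k$. By Lemma 3.1,
\[
(E-\lambda_k)(\phi,\psi_k)=(\phi,(H-\lambda_k)\psi_k)=O\big(\delta^3k^{-3}\phi^*(p_k)\big).
\]
As $|E-\lambda_k|\ge\delta^2/(2|k|^3)$, we get $(\phi,\psi_k)=O(\delta\phi^*(p_k))$. By the first part of (3.2), $(\phi,\psi_k)=\phi(p_k)+O(\delta\phi^*(p_k))$. This proves (4.2).

(c) Put $a=\phi(p_0)$ and $b_\pm=\phi(p_{\pm1})$. Let $\mu$ be the maximum of $|\phi|$ on $[-4,4]^2$, so that $\mu\le\phi^*(y)$. By (4.3), $\phi=O(\delta\mu)$ at all sites of $[-3,3]^2$ other than $p_0,p_{\pm1}$. The eigenvalue equations at these three sites are
\begin{align}
Ea&=\delta\,[\,b_++b_-+\phi(1,1)+\phi(-1,1)\,], \tag{4.4}\\
Eb_\pm&=\delta\,[\,a+\phi(0,-2)+\phi(\pm2,0)+\phi(\pm2,-2)\,]. \tag{4.5}
\end{align}
Dividing by $\delta$ and using $E=O(\delta^2)$, we find $b_++b_-=O(\delta\mu)$ and $a=O(\delta\mu)$.

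At the sites $(\pm2,0)$ and $(\pm2,-2)$, $D$ equals $4$ and $2$ respectively, and the only neighbor on $\mathcal P$ is $p_{\pm1}$. The equations at these sites give
\[
\phi(\pm2,0)+\phi(\pm2,-2)=-\big(\tfrac14+\tfrac12\big)\delta b_\pm+O(\delta^2\mu).
\]
Insert this in (4.5) and subtract the two equations. The terms $a$ and $\phi(0,-2)$ cancel, and
\[
\big(E+\tfrac34\delta^2\big)(b_+-b_-)=O(\delta^3\mu).
\]
Since $E>0$, we obtain $b_+-b_-=O(\delta\mu)$. Hence $a$, $b_+$ and $b_-$ are all $O(\delta\mu)$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem 1]
Take $\delta_0=e^{-10}/C_0$. Translating $\phi$ in the variable $n$ shifts $E$ by an integer and does not affect the statement. So we may assume $|E|\le1/2$. Define
\[
\Sigma=\begin{cases}\{p_j,p_{-j}\}&\text{if }E\in I_j\text{ for some }j\ge2,\\
\{p_0,p_1,p_{-1}\}&\text{otherwise.}\end{cases}
\]
The intervals $I_j$ are disjoint and lie in $(0,\delta^2)$. In both cases, therefore, Lemma 4.1 gives
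\[
|\phi(y)|\le e^{-10}\phi^*(y)\qquad\text{for all }y\notin\Sigma. \tag{5.1}
\]

Let $d(y)$ be the sup-distance from $y$ to $\Sigma$. Starting from $|\phi|\le1$, induction on $\ell\ge0$ using (5.1) shows that $|\phi(y)|\le e^{-10\ell}$ whenever $d(y)>5(\ell-1)$. With $\ell=\lceil d(y)/5\rceil$ this yields
\[
|\phi(y)|\le e^{-2d(y)}\le\max_{z\in\Sigma}e^{-|y-z|}. \tag{5.2}
\]

If $\Sigma=\{p_{\pm j}\}$, then (5.2) gives (1.6) with $n=-j^2$. Indeed $|n-E|=j^2+E\ge4$ and $|n+j^2-E|=E<\delta^2$. Otherwise, since $[E]\in\{0,-1\}$, every $z\in\Sigma$ satisfies $|z-(0,[E])|\le2$, and (5.2) gives (1.5).
\end{proof}

\begin{proof}[Proof of Theorem 2]
Multiplying $u$ by $\exp(i\int_0^t\langle V\rangle\,d\tau)$ replaces $V$ by $V-\langle V\rangle$ and changes no Sobolev norm. So we may assume $\langle V\rangle=0$. If now $V\equiv0$, the flow is an isometry of $H^s$. Otherwise sect.~2 applies.

Let $m\ge1$ be an integer. By Lemma 2.3, $B^m$ is an isomorphism from $L^2$ onto $H^{2m}$ that commutes with $U$. Hence $U^n=B^mU^nB^{-m}$ on $H^{2m}$. Since $U^n$ is unitary on $L^2$,
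\[
\|U^n\|_{H^{2m}\to H^{2m}}\le\|B^m\|_{L^2\to H^{2m}}\,\|B^{-m}\|_{H^{2m}\to L^2}\qquad\text{for all }n\in\Z. \tag{5.3}
\]
Interpolating with $L^2$, we get $\sup_n\|U^n\|_{H^s\to H^s}<\infty$ for $0\le s\le2m$, and so for every $s\ge0$.

Finally, write $t=nT+\tau$ with $n\in\Z$ and $0\le\tau<T$. By periodicity, $u(t)=S(\tau,0)U^nu(0)$, and (1.7) follows from (1.2).
\end{proof}

\end{document}
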